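# Arbitrarily many embedded CMC hypertori with the same small mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Wei proved that for every small $H<0$ the round sphere $S^{2n}$ contains two non-isometric embedded copies of $S^{n-1}\times S^{n-1}\times S^1$ with constant mean curvature $H$. We show that for every $n\ge2$ the number of such hypersurfaces is unbounded as $H\to0^-$. In $S^4$, for every small $H<0$, there are at least $c/H^2$ pairwise non-isometric embedded 3-tori with constant mean curvature $H$, each with finite isometry group.

## 1. Introduction

Let $m,n\ge2$. A *hypertorus* is a closed embedded hypersurface of the unit sphere $S^{m+n}$ that bounds a domain diffeomorphic to $S^{m-1}\times S^{n-1}\times D^2$. Its mean curvature is $H=\operatorname{div}\nu$, where $\nu$ is the unit normal pointing out of this domain. This agrees with the convention of [LW1]. Let $\mathcal N_{m,n}(H)$ be the number of intrinsic isometry classes of hypertori with constant mean curvature (CMC) $H$.

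**Previous results.**

- Carlotto and Schulz [CS] proved $\mathcal N_{n,n}(0)\ge1$; see [WWZ] for a min-max construction in $S^4$. Huang and Wei [HW] proved $\mathcal N_{n,n}(H)\ge1$ for all $H\ge0$.
- Lai and Wei [LW2] and Firester and Tsiamis [FT] constructed minimal embeddings of $M\times S^1$ for isoparametric hypersurfaces $M$. The paper [FT] treats all $H\ge0$ and indicates an extension to small negative $H$. This covers all pairs $(m,n)$.
- Lai and Wei [LW1] proved $\mathcal N_{n,n}(H)\ge2$ for $-\varepsilon(n)<H<0$.
- Perdomo [P1] found numerically an $O(m)\times O(n)$-invariant family in which each small negative $H$ occurs twice. He also proved $\mathcal N_{2,2}(-3)\ge1$ with computer assistance [P2].

To my knowledge, two is the best lower bound previously known for small $|H|$. We go beyond it by breaking the rotational symmetry.

**Theorem 1.** There are $c,\varepsilon>0$ such that
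$$\mathcal N_{2,2}(H)\ge c/H^2\qquad\text{for every }H\in(-\varepsilon,0).$$
The 3-tori that give this bound have finite isometry groups.

**Theorem 2.** Let $m,n\ge3$. There is $C>0$ such that for every large odd integer $k$ there is $h_k\in[1/(Ck),\,C/k]$ with the following property. Either $\mathcal N_{m,n}(-h_k)=\infty$, or $\mathcal N_{m,n}\ge k/6$ on a nonempty open interval with endpoint $-h_k$.

**Corollary.** For every $n\ge2$, $\ \limsup_{H\to0^-}|H|\,\mathcal N_{n,n}(H)>0$. In particular, $\mathcal N_{n,n}$ is unbounded on every interval $(-\varepsilon,0)$.

Andrews and Li [AL] proved that embedded CMC tori in $S^3$ are rotationally symmetric. Theorem 1 shows that the analogue for 3-tori in $S^4$ fails for every small $H<0$.

For $n\ge3$ we obtain large multiplicity along a sequence $H\to0^-$, and we do not prove it for every small $H$. Our examples degenerate to a doubled equator as $H\to0$, so they do not decide the uniqueness conjecture of [CS] for minimal 3-tori.

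**Method.** We join two copies of the equator by thin catenoidal necks along two linked great spheres. Like a cylinder, such a neck can develop ripples. In $S^4$, a Green identity shows that rippling must change either the wavelength or the asymptotic height of the neck (Lemma 5). As a result, at fixed $H$, each neck can carry at least $c/|H|$ different numbers of ripples.

The use of a singular solution of the linearized equation follows Kapouleas's doubling method [K]; see also [BuP] for CMC doublings and [KZ] for minimal doublings in $S^4$. The blow-up proof of the weighted estimate is standard in the gluing theory of Mazzeo and Pacard. The bifurcation arguments follow Crandall and Rabinowitz [CR]; compare [BeP].

## 2. Approximate solutions

We treat two cases together: **Case A** is $m=n=2$, and **Case B** is $m,n\ge3$. Put $N=m+n-1$ and write $\mathbb R^{m+n+1}=V_1\oplus V_2\oplus\mathbb R$ with $\dim V_1=m$ and $\dim V_2=n$. Let $\mathcal G=O(V_1)\times O(V_2)\times\mathbb Z_2$, where $\mathbb Z_2$ reflects the last coordinate.

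We work in the sphere of large radius $R$ and seek mean curvature $-h/R$, with $h=h(R)>0$ defined below. Rescaling to the unit sphere then gives $H=-h$. Constants are independent of $R$. The symbol $X$ denotes the position vector, and $A=D\nu$.

Use coordinates
$$R\left(\cos\tfrac zR\cos\tfrac rR\;p_1,\ \cos\tfrac zR\sin\tfrac rR\;p_2,\ \sin\tfrac zR\right),\qquad p_i\in V_i,\quad|p_i|=1,\quad 0<r<\tfrac{\pi R}2 .$$
Put $r_1=r$, $r_2=\pi R/2-r$, $\rho=\min(r_1,r_2)$, $d_1=n$ and $d_2=m$. We write $O_*(\rho^a)$ for a quantity whose $j$-th derivatives are $O(\rho^{a-j})$ for all $j\ge0$. The metric is
$$dz^2+\cos^2\tfrac zR\left(dr^2+R^2\cos^2\tfrac rR\,dp_1^2+R^2\sin^2\tfrac rR\,dp_2^2\right).$$
Where $\rho=r_i$ and $|z|\le C\rho$, it differs by $R^{-2}O_*(\rho^2)$ from
$$g_i=\left(dz^2+dr_i^2+r_i^2\,dp_{3-i}^2\right)+R^2dp_i^2 ,$$
which is the product of $\mathbb R^{d_i+1}$ with a sphere of radius $R$.

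### Catenoids

Let $C_d\subset\mathbb R^d\times\mathbb R$ be the catenoid $|z|=\int_1^r(\varrho^{2d-2}-1)^{-1/2}d\varrho$, with $\nu$ pointing upward on the upper half. For $d\ge3$ its height tends to a finite limit $T_d>0$. For $d=2$ we use the parametrization $(r,z)=(\cosh s,s)$. Let $J_C=\Delta+|A|^2$. Call a function *radial* if it is $O(d)$-invariant and even in $z$. We use two classical facts.

**(C1)** Every radial solution of $J_Cv=0$ is a multiple of $Z=X\cdot\nu$, by ODE uniqueness at the waist. For $d=2$, $Z=s\tanh s-1$. For $d\ge3$, $Z=-1$ at the waist and $Z\to T_d$ at infinity.

**(C2)** Since $Z$ changes sign, some compactly supported radial $v$ satisfies $\int vJ_Cv>0$. For $d=2$, the operator $-J_C$ has exactly one negative eigenvalue $-\omega_0^2$, where $\omega_0>0$. It is simple, and its eigenfunction $\phi$ is radial, positive and exponentially decaying. We normalize $\phi(0)=1$.

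### The data in Case A

Fix a smooth odd function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For small $\beta$, let $C^\beta$ be the surface of revolution with profile $(\cosh s,\ s+\beta\chi(s))$.

Let $G\ne0$ solve $G''+2\cot(2\theta)G'+3G=0$ on $(0,\pi/2)$ and be regular at $\pi/2$. It is singular at $0$, because no first eigenfunction of $S^3$ is $O(2)\times O(2)$-invariant. The indicial roots at $0$ are $0,0$, so we can normalize $G$ so that, as $\theta\to0$,
$$G(\theta)=-\log\theta+c_0+O_*(\theta),\qquad G(\tfrac\pi2-\theta)=c_1+O_*(\theta).$$
Define $h$ by
$$hR/3=\log(2R)+c_0+c_1. \tag{1}$$
Every small $h>0$ arises from a large $R$. Given small $\beta_1,\beta_2$, define $t_1,t_2$ by
$$t_i\left(\log(2R/t_i)+c_0+\beta_i\right)+c_1t_{3-i}=hR/3,\qquad i=1,2. \tag{2}$$
Divide (2) by $\log R$ and apply the implicit function theorem with parameter $1/\log R$. This gives a solution, smooth in $(\beta_1,\beta_2)$, with
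$$t_i=1-\frac{\beta_i}{\log R}+O\big((\log R)^{-2}\big). \tag{3}$$
The $i$-th neck will be $t_iC^{\beta_i}$, and the height between the necks will be
$$f(r)=hR/3-t_1G(r_1/R)-t_2G(r_2/R).$$

### The data in Case B

Put $h=N\tan(1/R)$, $f\equiv1$ and $t_i=1/T_{d_i}$. The $i$-th neck will be $t_iC_{d_i}$.

### The hypersurface $\Sigma^0$

In both cases, on $3\sqrt R\le r_i\le4\sqrt R$ the height of the $i$-th neck differs from $f$ by $O_*(\rho^{-1})$. In Case A this follows from (2), because the neck has height $t_i(\log(2r_i/t_i)+\beta_i)+O_*(r_i^{-2})$ and $r_i/R\asymp\rho^{-1}$ there.

Let $\Gamma$ be the closed curve in the $(r,z)$-plane, symmetric in $z$, defined as follows. It is the profile of the $i$-th neck for $r_i\le3\sqrt R$, and it is $|z|=f(r)$ for $\rho\ge4\sqrt R$. In between, interpolate the two heights with a cutoff at scale $\sqrt R$. Let $\Sigma^0$ be the $\mathcal G$-invariant hypersurface generated by $\Gamma$. We call the two components of $\Sigma^0\cap\{z=0\}$ its *waists*.

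For $\rho\ge C$ the upper sheet is a graph $z=F(r)$ with $F'=O_*(\rho^{-1})$. In Case A, $F=\log\rho+O(1)$ by (3). In Case B, $F=1+O(\rho^{-1})$. Thus $\Gamma$ is simple, has bounded curvature, satisfies $\rho\ge c$, and has uniformly separated sheets away from the waists. Hence $\Sigma^0$ is a hypertorus with a tubular neighbourhood of width independent of $R$.

Put $W=\cos^{m-1}(r/R)\sin^{n-1}(r/R)$ and $\sigma=F'(\cos^2(F/R)+F'^2)^{-1/2}$. The mean curvature of the graph is
$$-\frac{(W\sigma)'}{W\cos(F/R)}-\frac NR\tan\frac FR\,\sqrt{1-\sigma^2}\;=\;-\frac{(WF')'}W-\frac{NF}{R^2}+O_*(\rho^{-3}).$$
The expression $(Wf')'/W+Nf/R^2$ equals $h/R$ in Case A and $h/R+O(R^{-4})$ in Case B. Therefore
$$H_{\Sigma^0}+h/R=O_*(\rho^{-3})\qquad\text{on }\rho\ge3\sqrt R. \tag{4}$$

### Norms

For $x\in\Sigma^0$, let $B_x$ be the intrinsic ball of radius $\rho(x)/10$, with lengths divided by $\rho(x)$. These balls have uniformly bounded geometry to all orders. Set
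$$\|u\|_{\mathcal X_\delta}=\sup_x\rho(x)^\delta\|u\|_{C^{2,1/2}(B_x)},\qquad \|g\|_{\mathcal Y_\delta}=\sup_x\rho(x)^{\delta+2}\|g\|_{C^{0,1/2}(B_x)}.$$

In Case B these spaces consist of $\mathcal G$-invariant functions.

In Case A write $p_i=(\cos\xi_i,\sin\xi_i)$, choose $\omega_1,\omega_2$ near $\omega_0$, and put
$$k_i=R\omega_i/t_i. \tag{5}$$
We do not yet require $k_i$ to be an integer. We work on the cover $\Gamma\times\mathbb R^2$, with functions that are even in $z$, and even and $2\pi/k_i$-periodic in $\xi_i$. Both periods have length $O(1)$ on $\Sigma^0$.

Let $\mathcal H(u)$ be the mean curvature of the normal graph of $u$. Then $D\mathcal H(0)=-J$, where $J=\Delta+|A|^2+N/R^2$. Rescaling to the balls $B_x$ gives, for $\|u\|_{\mathcal X_\delta}$ below a fixed small constant,
$$\|D\mathcal H(u)-D\mathcal H(0)\|_{\mathcal X_\delta\to\mathcal Y_\delta}\le C\|u\|_{\mathcal X_\delta}. \tag{6}$$
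Let $\mathcal H_i$ be the same operator computed in the metric $g_i$. For such $u$, the comparison of the metrics gives
$$\|\mathcal H(u)-\mathcal H_i(u)\|_{C^{0,1/2}(B_x)}\le C\rho(x)R^{-2}\qquad\text{on }r_i\le3\sqrt R. \tag{7}$$

## 3. The linear estimate

The model for a neck in Case A is $C_2\times\mathbb R\subset\mathbb R^4$. Let $w$ be the last coordinate, and put $\varphi=\omega_0w$ and $\rho=\cosh s$. Let $\mathcal X^\infty_\delta$ and $\mathcal Y^\infty_\delta$ be the corresponding weighted spaces of functions $u(s,\varphi)$ that are even in both variables and $2\pi$-periodic in $\varphi$.

Fix a smooth even function $e(s)\ge0$, not identically zero, supported in $|s|<1$. Note that $Z<0$ there. For $\lambda=(\lambda_0,\lambda_1)\in\mathbb R^2$ put
$$e_\lambda=(\lambda_0+\lambda_1\cos\varphi)\,e(s),\qquad \ell u=\frac1\pi\int_0^{2\pi}u(0,\varphi)\cos\varphi\,d\varphi,$$
$$\mathcal L^\infty(u,\lambda)=\left(-J_Cu-\omega_0^2u_{\varphi\varphi}-e_\lambda,\ \ell u\right).$$

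**Lemma 1.** For $\delta>0$, $\mathcal L^\infty$ is injective on $\mathcal X_\delta^\infty\times\mathbb R^2$.

*Proof.* Let $(u,\lambda)$ be in the kernel, and write $u=\sum_j u_j(s)\cos j\varphi$.

Pair the equation $-J_Cu_0=\lambda_0e$ with $Z$. The boundary terms are $O(\rho^{-\delta}\log\rho)$, so $\lambda_0\int eZ=0$. Hence $\lambda_0=0$, and $u_0=0$ by (C1).

For $j\ge1$, the function $u_j$ is bounded and solves $(-J_C+j^2\omega_0^2)u_j=0$ outside a compact set. Since $|A|\to0$, it decays exponentially. Pairing the equation for $u_1$ with $\phi$ gives $\lambda_1=0$. By (C2), $u_j=0$ for $j\ge2$ and $u_1$ is a multiple of $\phi$. Finally $u_1(0)=\ell u=0$. ∎

We now define the map to be solved on $\Sigma^0$. In Case B let $\mathcal F(u)=\mathcal H(u)+h/R$.

In Case A, the $i$-th neck with the metric $g_i$ is $t_i(C^{\beta_i}\times\mathbb R)$. On it we use the variables $s$ and $\varphi=k_i\xi_i$. Let $\ell_iu$ be the mean of $2t_i^{-1}u\cos k_i\xi_i$ over the $i$-th waist. Let $\bar u(r)$ be the mean of $u$ over $(\xi_1,\xi_2)$ on the upper sheet, and put $r_*=\pi R/4$. Define, near the origin of $\mathcal X_\delta\times\mathbb R^4$ and with values in $\mathcal Y_\delta\times\mathbb R^4$,
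$$\mathcal F(u,\lambda^1,\lambda^2)=\Big(\mathcal H(u)+\tfrac hR-\sum_it_i^{-1}e_{\lambda^i};\ \ \ell_1u,\ \ell_2u;\ \ R^\delta\bar u(r_*),\ R^{\delta+1}\bar u'(r_*)\Big).$$
Here $e_{\lambda^i}$ is placed on the $i$-th neck. In both cases let $\mathcal L=D\mathcal F(0)$.

**Lemma 2.** Let $\delta\in\{\frac12,1\}$ in Case A and $\delta=\frac12$ in Case B. Suppose that $R$ is large and, in Case A, that both $(\omega_i,\beta_i)$ lie in a small fixed neighbourhood of $(\omega_0,0)$. Then $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$.

*Proof.* The operator $J$ is self-adjoint and elliptic on a closed manifold (in Case A, the quotient by the periods). In Case A we added four unknowns and four equations. So $\mathcal L$ has index zero, and an a priori estimate suffices.

If the estimate fails, there is a sequence with $R\to\infty$ and $(\omega_i,\beta_i)\to(\omega_0,0)$, and unit vectors $U=(u,\lambda^1,\lambda^2)$ with $\mathcal LU\to0$. In Case B simply $U=u$. We pass to subsequences freely.

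On each neck, $u$ converges in $C^2_{\rm loc}$ to a function of finite weighted norm. In Case B the limit is a decaying radial Jacobi field, so it vanishes by (C1). In Case A the limit on neck $i$ is independent of $\xi_{3-i}$, because the period $2\pi/k_{3-i}$ tends to zero. Together with $\lim\lambda^i$ it lies in $\ker\mathcal L^\infty$, so both vanish.

The Schauder estimate
$$\|u\|_{\mathcal X_\delta}\le C\big(\|Ju\|_{\mathcal Y_\delta}+\sup\rho^\delta|u|\big)$$
now gives points $x$ on the upper sheet with $\rho(x)^\delta|u(x)|\ge c$. By the previous paragraph, $\rho(x)\to\infty$. There are two possibilities. In each, the periods of Case A shrink to zero after rescaling, so the limit depends on one variable only.

*Suppose $\rho(x)/R\to0$,* with $\rho(x)=r_i(x)$. Divide lengths by $\rho(x)$. Then $\rho(x)^\delta u$ converges to a nonzero rotationally symmetric harmonic function $v$ on $\mathbb R^{d_i}\setminus\{0\}$ with $|v|\le r^{-\delta}$. But $v=a+b\log r$ in Case A, and $v=a+br^{2-d_i}$ in Case B. No nonzero function of these forms obeys the bound on all of $(0,\infty)$.

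*Suppose $\rho(x)\ge cR$.* Divide lengths by $R$. Then $R^\delta u$ converges to a nonzero function $v(\theta)$ on the unit equator $S^N$, where $\theta=r/R\in(0,\pi/2)$. It satisfies
$$\Delta v+Nv=0,\qquad |v|\le\min(\theta,\tfrac\pi2-\theta)^{-\delta}.$$
In Case A, $v(\pi/4)=v'(\pi/4)=0$, so $v=0$. In Case B, solutions that are singular at an endpoint grow like the distance to the power $2-d_i\le-1$. Hence $v$ is smooth on $S^N$. It is then an invariant linear function, so $v=0$.

Both possibilities are contradictory. ∎

**Lemma 3.** The map $\mathcal L^\infty:\mathcal X_1^\infty\times\mathbb R^2\to\mathcal Y_1^\infty\times\mathbb R$ is an isomorphism.

*Proof.* Only surjectivity remains. Take $\omega_i=\omega_0$ and $\beta_i=0$, so that $t_i=1$. Put $\eta_i=1-\chi(r_i/\sqrt R)$. Given $(g,a)$, solve $\mathcal LU=(\eta_1g;a,0;0,0)$ by Lemma 2 with $\delta=1$. The solutions are bounded uniformly in $R$. As in the preceding proof, a subsequence converges on the first neck to a solution of $\mathcal L^\infty(u,\lambda)=(g,a)$ with $u\in\mathcal X_1^\infty$. ∎

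## 4. Rippled necks in $\mathbb R^4$

Let $\mathcal M(u;\omega,\beta)$ be the mean curvature of the normal graph of $u(s,\omega w)$ over $C^\beta\times\mathbb R$, regarded as a function of $s$ and $\varphi=\omega w$. Since $C^\beta$ is minimal for $|s|\ge2$, this is a smooth map from a neighbourhood of $(0;\omega_0,0)$ in $\mathcal X_1^\infty\times\mathbb R^2$ to $\mathcal Y_1^\infty$.

By Lemma 3 and the implicit function theorem, for $P=(\omega,\beta,a)$ near $P_0=(\omega_0,0,0)$ the system
$$\mathcal M(u;\omega,\beta)=e_\lambda,\qquad\ell u=a \tag{8}$$
has a unique small solution $(u_P,\Lambda(P))$, which is smooth in $P$. The shift $\varphi\mapsto\varphi+\pi$ and uniqueness show that $\Lambda_0$ is even in $a$ and $\Lambda_1$ is odd in $a$. Hence
$$\Theta(P)=\big(\Lambda_0(P),\ \Lambda_1(P)/a,\ a\big)$$
extends smoothly across $a=0$.

**Lemma 4.** $\Theta(P_0)=0$, and $\Theta$ is a local diffeomorphism at $P_0$.

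*Proof.* For $P=(\omega,0,0)$ the solution of (8) is zero, so $\Lambda_0=\partial_\omega\Lambda_0=0$ at $P_0$. Since $\mathcal L^\infty(\phi\cos\varphi,0)=(0,1)$, at $P_0$ we have $\partial_au_P=\phi\cos\varphi$ and $\partial_a\Lambda=0$. Thus $\Theta(P_0)=0$. It remains to show that $\partial_\beta\Lambda_0$ and $\partial_\omega\partial_a\Lambda_1$ are nonzero at $P_0$.

Differentiate (8) in $\beta$ and average over $\varphi$. This gives
$$-J_C\big(\chi(s)\tanh s+v\big)=(\partial_\beta\Lambda_0)\,e,$$
with $v$ radial and decaying. By (C1), no radial Jacobi field on $C_2$ tends to $1$. So $\partial_\beta\Lambda_0\ne0$.

Next differentiate (8) in $a$ at $(\omega,0,0)$. The coefficient $v_\omega$ of $\cos\varphi$ in $\partial_au_P$ satisfies $(-J_C+\omega^2)v_\omega=(\partial_a\Lambda_1)e$. Pairing with $\phi$ gives
$$(\omega^2-\omega_0^2)\int v_\omega\phi=\partial_a\Lambda_1\int e\phi .$$
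Since $v_{\omega_0}=\phi$, we get $\partial_\omega\partial_a\Lambda_1(P_0)=2\omega_0\int\phi^2/\int e\phi\ne0$. ∎

Write $\Theta^{-1}(0,0,a)=(\Omega(a),B(a),a)$, and let $u_a$ be the corresponding solution of (8). Its graph $M_a$ is a periodic minimal hypersurface of $\mathbb R^4$. The functions $\Omega$ and $B$ are even. Hence, in $\mathcal X^\infty_1$,
$$u_a=a\phi\cos\varphi+O(a^2),\qquad \tfrac d{da}u_a=\phi\cos\varphi+O(a). \tag{9}$$

The next lemma is the key point. It lets us avoid computing the direction of the bifurcation.

**Lemma 5.** For all small $a>0$, $(\Omega'(a),B'(a))\ne(0,0)$.

*Proof.* Suppose both derivatives vanish at $a$. Let $\nu^0$ be the unit normal of $C^{B(a)}\times\mathbb R$ and $\nu$ that of $M_a$. The normal velocity of the family at $a$ is then
$$\psi=(\nu^0\cdot\nu)\,\tfrac d{da}u_a .$$
It is a Jacobi field on $M_a$, with $\psi=O(\rho^{-1})$ and $\nabla\psi=O(\rho^{-2})$.

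The function $\zeta=X\cdot\nu$ is also a Jacobi field, and $\nabla\zeta=A(X^\top)$. Put $w_*=\pi/\Omega(a)$. On the slab $0\le w\le w_*$ we have $\zeta=O(1+\log\rho)$ and $\nabla\zeta=O(\rho^{-1})$.

Both $M_a$ and $\psi$ are invariant under reflection in the two hyperplanes that bound the slab. Along these hyperplanes, therefore, $\partial_w$ is a principal direction, with principal curvature $\kappa$ say, and
$$\partial_w\psi=0,\qquad\partial_w\zeta=w\kappa .$$
Apply Green's identity to $\psi$ and $\zeta$ on the part of $M_a$ in the slab. The boundary terms at large $\rho$ are $O(\rho^{-1}\log\rho)$, so
$$\int_{M_a\cap\{w=w_*\}}\psi\kappa=0 .$$

On $w=w_*$ we have $\varphi=\pi$ and $\kappa=-\Omega^2(\nu^0\cdot\nu)\,\partial_\varphi^2u_a$. By (9),
$$\psi=-\phi+O(a\rho^{-1}),\qquad\kappa=-a\omega_0^2\phi+O(a^2\rho^{-3}).$$
The integral therefore equals $a\omega_0^2\int_{C_2}\phi^2+O(a^2)$. This is nonzero for small $a>0$, a contradiction. ∎

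## 5. Exact solutions

From now on $\delta=\frac12$.

**Proposition 6.** Let $R$ be large.

(A) In Case A, let $P_i=(\omega_i,\beta_i,a_i)$, $i=1,2$, lie in a small fixed neighbourhood of $P_0$. Put $\tilde u=\sum_i\eta_it_iu_{P_i}$, with the $i$-th term placed on the $i$-th neck. Then the equation $\mathcal F(u,\lambda^1,\lambda^2)=(0;a_1,a_2;0,0)$ has a solution, continuous in $(P_1,P_2)$, with
$$\|u-\tilde u\|_{\mathcal X_{1/2}}+\sum_i|\lambda^i-\Lambda(P_i)|\le CR^{-1/4}.$$

(B) In Case B, the equation $\mathcal F(u)=0$ has a solution, continuous in $R$, with $\|u\|_{\mathcal X_{1/2}}\le CR^{-1/4}$ and $D\mathcal F(u)$ invertible.

In both cases $|u|$ is smaller than the width of the tubular neighbourhood of $\Sigma^0$.

*Proof.* In Case A put $\tilde U=(\tilde u,\Lambda(P_1),\Lambda(P_2))$ and $y=(0;a_1,a_2;0,0)$. In Case B put $\tilde U=\tilde u=0$ and $y=0$. We claim that
$$\|\mathcal F(\tilde U)-y\|\le CR^{-1/4}.$$
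The finite-dimensional components of this difference vanish. The first component, which carries the weight $\rho^{5/2}$, has four contributions.

- On $r_i\le3\sqrt R$, consider the error computed in the metric $g_i$ and without the term $h/R$. It is zero in Case B. In Case A it vanishes for $r_i\le\sqrt R$ by (8), and is $O(\rho^{-3})$ for $r_i\ge\sqrt R$ because $u_{P_i}$ is bounded in $\mathcal X_1^\infty$. This contributes $O(R^{-1/4})$.
- On the same region, the change of metric contributes $O(\rho^{7/2}R^{-2})=O(R^{-1/4})$ by (7).
- On the same region, the constant $h/R$ contributes $O(R^{-3/4}\log R)$.
- On $\rho\ge3\sqrt R$, (4) contributes $O(R^{-1/4})$.

This proves the claim. By (6) and Lemma 2, there is a fixed small $\epsilon>0$ such that the map
$$U\mapsto U-\mathcal L^{-1}(\mathcal F(U)-y)$$
has derivative of norm at most $\frac12$ on $\|U\|\le\epsilon$. Shrink the neighbourhood of $P_0$ so that $\|\tilde U\|\le\epsilon/2$. The map is then a contraction of a ball of radius $CR^{-1/4}$ about $\tilde U$. Its fixed point is the only solution with $\|U\|\le\epsilon$, and $D\mathcal F$ is invertible there.

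For continuity, identify the function spaces for nearby parameters, using the variables $k_i\xi_i$ and a smooth family of parametrizations of $\Gamma$. Then apply the implicit function theorem and uniqueness. ∎

In Case B, denote the resulting $\mathcal G$-invariant CMC hypertorus by $\Sigma_h$. In Case A we must still make the $\lambda^i$ vanish and the $k_i$ integers.

**Proposition 7.** In Case A, for every large $R$ there is an interval $I\subset[cR,CR]$ of length at least $c/h$ with the following property. For all integers $K_1,K_2\in I$, the parameters in Proposition 6(A) can be chosen so that $\lambda^1=\lambda^2=0$ and $k_i=K_i$.

*Proof.* By Lemma 5 we can fix small numbers $0<a_-<a_+$ with
$$(\Omega(a_-),B(a_-))\ne(\Omega(a_+),B(a_+)).$$
Take $P_i=\Theta^{-1}(b_i,b_i',a_i)$, where the six variables range over the box
$$|b_i|\le R^{-1/8},\qquad |b_i'|\le R^{-1/8},\qquad a_-\le a_i\le a_+ .$$
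Put $\tau(a)=\Omega(a)\left(1+B(a)/\log R\right)$. Proposition 6, (3) and (5) give, uniformly on the box,
$$\lambda_0^i=b_i+O(R^{-1/4}),\qquad\lambda_1^i=a_ib_i'+O(R^{-1/4}),\qquad k_i=R\,\tau(a_i)+O\big(R(\log R)^{-2}\big).$$

Whether or not $\Omega(a_+)=\Omega(a_-)$, we have $|\tau(a_+)-\tau(a_-)|\ge c/\log R$ for large $R$. Let $I$ be the middle third of the interval with endpoints $R\tau(a_\pm)$. Its length is at least $cR/\log R$, and $R/\log R\asymp1/h$ by (1).

For $K_i\in I$, the continuous functions $\lambda_0^i$, $\lambda^i_1$ and $k_i-K_i$ have opposite signs on the two faces of the box belonging to $b_i$, $b_i'$ and $a_i$ respectively. By the Poincaré–Miranda theorem, these six functions have a common zero. ∎

For these parameters $u$ descends to $\Sigma^0$, and it is smooth by elliptic regularity. Its graph $\Sigma(K_1,K_2)$ is a hypertorus with constant mean curvature $-h/R$.

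## 6. Distinguishing the examples

Fix a large $R$. In Case A, call the hypersurfaces $\Sigma(K_1,K_2)$ *admissible*. In Case B, call a CMC hypersurface *admissible* if it is an $O(V_2)\times\mathbb Z_2$-invariant normal graph over $\Sigma_h$ whose $C^2$ norm is sufficiently small, depending on $R$.

**Lemma 8.** Every intrinsic isometry between admissible hypersurfaces $\Sigma,\Sigma'$ is the restriction of an orthogonal map that preserves or interchanges $V_1$ and $V_2$.

*Proof.* First, $A$ has rank at least $3$ somewhere on $\Sigma$. In Case B this holds at a waist, since the shape operator of $C_d$ has rank $d\ge3$. In Case A consider the point $s=\xi_1=\xi_2=0$ of the first neck. As $R\to\infty$, its principal curvatures differ by $o(1)$ from those of $M_{a_1}$ at $s=\varphi=0$. By (9) the latter are $\pm1+O(a_1)$ and $a_1\omega_0^2+O(a_1^2)$. These are bounded away from zero for $a_1\in[a_-,a_+]$.

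The Beez–Killing theorem [DT] states that a connected hypersurface of a space form whose shape operator has rank at least $3$ everywhere is determined by its metric, up to an ambient isometry. So our isometry agrees on an open set with an orthogonal map $g$. Since $g\Sigma$ and $\Sigma'$ are closed, connected, embedded and real analytic, they coincide. The two isometries then agree everywhere.

Next, $|A|\le C/\rho$ on $\Sigma$, while $|A|\ge2c_*$ over both waists, for a fixed $c_*>0$. Hence the measure $(|A|-c_*)_+\,d\mathrm{vol}$ splits as $\mathfrak m_1+\mathfrak m_2$, where the support of $\mathfrak m_i$ is at bounded Hausdorff distance from the sphere of radius $R$ in $V_i$. The $R/10$-neighbourhoods of the two supports are connected and disjoint. So $g$ carries the pair $\{\mathfrak m_1,\mathfrak m_2\}$ to the corresponding pair for $\Sigma'$.

Consider the mean of $R^{-2}X\otimes X$ with respect to $\mathfrak m_i$. This symmetric operator has trace $1$. By the symmetries of $\Sigma$, it preserves $V_1$, $V_2$ and $\mathbb R$. It is $O(R^{-2})$ on $V_i^\perp$. On $V_i$ it is scalar in Case A, because $K_i\ge3$. In Case B it is nearly scalar on $V_i$, because it is scalar for $\Sigma_h$. Thus $V_i$ is the sum of its eigenspaces with eigenvalue greater than $1/(2N)$, and the lemma follows. ∎

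**Proof of Theorem 1.** Given small $H<0$, choose $R$ by (1) with $h=-H$.

An element of $SO(V_1)\times SO(V_2)$ preserves $\Sigma(K_1,K_2)$ exactly when it preserves the graph function $u$. Since $\ell_iu=a_i\ne0$, the Fourier coefficient of $\cos K_i\xi_i$ on the $i$-th waist is nonzero. The stabilizer in this torus is therefore exactly $\mathbb Z_{K_1}\times\mathbb Z_{K_2}$.

By Lemma 8, the isometry group of $\Sigma(K_1,K_2)$ is finite, and the unordered pair $\{K_1,K_2\}$ is an isometry invariant. Proposition 7 provides at least $c/h^2$ such pairs. ∎

## 7. Proof of Theorem 2

We are now in Case B. Rescale $\Sigma_h$ to the unit sphere, so that $H=-h$ and $J=\Delta+|A|^2+N$. We keep $r_i$ and $\rho$ with their earlier scaling.

By Proposition 6(B), $J$ has no $\mathcal G$-invariant kernel. The mean curvature of a normal graph is a real-analytic map between Hölder spaces. By the analytic implicit function theorem, the continuous family $\Sigma_h$ is therefore real analytic in $h$.

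### The spectrum

Write $X=(x_1p_1,x_2p_2,x_0)$ and $\nu=(\nu_1p_1,\nu_2p_2,\nu_0)$. If $v$ is $\mathcal G$-invariant and $Y(p_1)$ is a spherical harmonic of degree $j$, then
$$-J(vY)=(L_jv)Y,\qquad L_j=-J+j(j+m-2)x_1^{-2}.$$
Here $L_j$ is a regular Sturm–Liouville operator on the upper half of the profile curve, with Neumann conditions. Let $Q_j$ be its quadratic form. Its eigenvalues $\mu_{j,1}<\mu_{j,2}<\cdots$ are simple, analytic in $h$, and strictly increasing in $j$.

**Lemma 9.** For large $R$:

(a) $\mu_{j,1}<0$ if $j\le cR$, and $\mu_{j,1}>0$ if $j\ge CR$;

(b) $\mu_{j,2}>0$ for all $j\ge2$.

*Proof.* (a) Transplant the test function of (C2) to the first neck, where $x_1\to1$. Its Rayleigh quotient is at most $-c'R^2+2j(j+m-2)$ with $c'>0$. This gives the first claim. The second follows from $|A|\le CR$ and $x_1\le1$.

(b) Rotations mixing $V_1$ with the last axis show that $\psi=x_1\nu_0-x_0\nu_1$ satisfies $L_1\psi=0$. This function vanishes at both waists. We check that it is positive between them.

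If $\rho\ge D$, with $D$ large and fixed, then $\nu_0\ge\frac12$, $x_1\ge c\rho/R$ and $|x_0|\le C/R$. So $\psi>0$ there. On $r_1\le D$, $\psi$ converges in $C^1$ at the scale of the neck to the function $\nu_z$ of the catenoid. On $r_2\le D$, $R\psi$ converges in the same way to $r\nu_z-z\nu_r$. Both limits are positive for $z>0$ and have a simple zero at the waist. Thus $\psi$ is a first Dirichlet eigenfunction, and
$$Q_1(v)\ge0\quad\text{if $v$ vanishes at both waists.} \tag{10}$$

On any fixed region $r_2\le D$, the even function $-\nu_1$ is positive for large $R$. The identity $\Delta\nu=-|A|^2\nu-HX$ gives
$$L_1(-\nu_1)=N\nu_1+hx_1\ge-N(-\nu_1).$$
So $-\nu_1$ is a positive supersolution of $L_1+N$ there. For large $R$ it follows that
$$Q_1(v)\ge-N\int v^2\ge-\int v^2x_1^{-2}\quad\text{if $v$ is supported in }r_2\le D. \tag{11}$$

Let $\vartheta=\min\{\pi/2,\ \log_+(Rx_1/(2t_2))\}$. Then $|\nabla\vartheta|\le1/x_1$, $\sin\vartheta$ vanishes at the second waist, and $\cos\vartheta$ is supported where $r_2$ is bounded. If $v$ vanishes at the first waist, then (10) and (11) give
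$$Q_1(v)=Q_1(v\sin\vartheta)+Q_1(v\cos\vartheta)-\int|\nabla\vartheta|^2v^2\ge-2\int v^2x_1^{-2}.$$
Since $Q_2(v)=Q_1(v)+(m+1)\int v^2x_1^{-2}$, the form $Q_2$ is positive definite on a subspace of codimension one. Hence $\mu_{j,2}\ge\mu_{2,2}>0$ for $j\ge2$. ∎

Fix a large odd $k$ and put $\mu(h)=\mu_{k,1}(h)$. By Lemma 9(a) and analyticity, $\mu$ changes sign at an isolated zero $h_k$ with $R\asymp k$. Thus $h_k\asymp1/k$.

### Subgroups with a one-dimensional kernel

Write $V_1=\mathbb C\oplus\mathbb R^{m-2}$, with coordinates $(\zeta,y)$. Let $q$ be odd with $k/3<q\le k$. There are at least $k/3$ such $q$. Let $D_q$ be the dihedral group generated by $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto e^{2\pi i/q}\zeta$, and set
$$\mathcal G_q=D_q\times O(m-2)\times O(V_2)\times\mathbb Z_2 .$$

The invariant polynomials on $V_1$ are spanned by the products $\operatorname{Re}(\zeta^{lq})|\zeta|^{2j}|y|^{2j'}$. In degree $k$, parity forces $l$ to be odd, and $3q>k$ then forces $l=1$. With $b=(k-q)/2$, an invariant homogeneous polynomial of degree $k$ thus has the form
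$$Y_q=\operatorname{Re}(\zeta^q)\sum_{j=0}^b\gamma_j|\zeta|^{2j}|y|^{2(b-j)} .$$
It is harmonic exactly when
$$4(j+1)(q+j+1)\gamma_{j+1}+2(b-j)\big(2(b-j)+m-4\big)\gamma_j=0\qquad(0\le j<b).$$
So there is exactly one nonzero invariant harmonic $Y_q$ of degree $k$ up to scale, and all its coefficients $\gamma_j$ are nonzero.

Over $\mathbb C$, the sum factors into quadratic forms $|y|^2-\gamma|\zeta|^2$ with $\gamma\ne0$. These have rank $m\ge3$, so they are irreducible. Hence $Y_q$ has exactly $q$ linear factors. In particular,
$$\text{for $q\ne q'$, no orthogonal map carries $Y_q$ to a multiple of $Y_{q'}$.} \tag{12}$$

Let $v_h>0$ be the first eigenfunction of $L_k$, and let $\Phi_{q,h}$ be $v_hY_q$ normalized in $L^2(\Sigma_h)$. At $h=h_k$, the $\mathcal G_q$-invariant kernel of $J$ is spanned by $\Phi_{q,h_k}$. Indeed, degree $0$ contributes nothing by Proposition 6(B), and there are no invariant harmonics of degree $1$. For $j\ge2$, Lemma 9(b) and monotonicity in $j$ leave only the eigenvalue $\mu_{k,1}$.

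### Bifurcation

Let $\mathcal H_h(u)$ be the mean curvature of the normal graph of $u$ over $\Sigma_h$. For $\mathcal G_q$-invariant $u$ and $\lambda\in\mathbb R$, consider the system
$$\mathcal H_h(u)+h=\lambda\Phi_{q,h},\qquad\int u\,\Phi_{q,h}=a .$$
Its linearization in $(u,\lambda)$ at $u=0$, $h=h_k$ is invertible. For $(a,h)$ near $(0,h_k)$ we therefore get smooth solutions
$$u_q(a,h)=a\Phi_{q,h}+O(a^2),\qquad\lambda=aE_q(a,h),\qquad E_q(0,h)=\mu(h).$$
Every zero of $E_q$ with $a>0$ small gives an admissible hypertorus with mean curvature $-h$.

Suppose two of these hypertori, the graphs of $u_q(a,h)$ and $u_{q'}(a',h)$, are isometric. Let $g$ be the map given by Lemma 8. It cannot interchange $V_1$ and $V_2$: the second graph would then be $O(V_1)$-invariant, contrary to $a'\ne0$. So $g\in\mathcal G$ and
$$u_{q'}(a',h)=u_q(a,h)\circ g^{-1}.$$
In particular, the two functions have the same $L^2$ norm. Moreover $q=q'$, provided $a$, $a'$ and $|h-h_k|$ are below some $a_*=a_*(k)>0$. Otherwise we could normalize in $L^2$ and pass to a limit, contradicting (12).

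Suppose first that for some $q$ the function $E_q(\cdot,h_k)$ vanishes on all of $(0,a_*)$. The norms $\|u_q(a,h_k)\|_{L^2}=a+O(a^2)$ take infinitely many values, so $\mathcal N_{m,n}(-h_k)=\infty$.

Otherwise choose, for each $q$, a number $a_q\in(0,a_*)$ with $E_q(a_q,h_k)\ne0$. At least $k/6$ of these values have the same sign. Let $h$ be any number sufficiently close to $h_k$ on the side where $\mu(h)$ has the opposite sign. For each of these $q$, the function $E_q(\cdot,h)$ changes sign on $[0,a_q]$, so it has a zero in $(0,a_q)$. This gives at least $k/6$ pairwise non-isometric hypertori with mean curvature $-h$. ∎

The Corollary follows from Theorem 1 for $n=2$ and from Theorem 2 for $n\ge3$.
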